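\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prob}[thm]{Problem}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\an}{\mathcal O}
\newcommand{\Nn}{\mathcal N}
\newcommand{\Mm}{\mathcal M}
\newcommand{\ZZ}{\mathcal Z}
\newcommand{\gtp}{\mathfrak p}
\newcommand{\veps}{\varepsilon}
\newcommand{\Reg}{\operatorname{Reg}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\step}[2]{\smallskip\noindent{\sc Step #1.} {\em #2}}

\begin{document}
\title[Global Artin approximation without compactness]{Global Artin approximation without compactness: The approximation property for Nash manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Coste, Ruiz and Shiota proved in 1995 that on a compact Nash manifold every analytic solution of a system of Nash equations is a limit of Nash solutions. We determine exactly when this global form of Artin's approximation theorem holds: it is true on a connected Nash manifold $M$ if and only if $M$ is compact or $\dim(M)\leq2$.

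On every other Nash manifold even the existence of solutions fails to pass from the analytic to the Nash category, and denominators do not help. We give three explicit polynomial equations over $\R^3$ that have a meromorphic solution and no Nash meromorphic solution. The positive part follows from a theorem valid in all dimensions: an analytic solution can be approximated if its singular set misses arbitrarily high levels of a proper Nash function.

As an application, we find a linear map from the union of a hyperplane and a point of $\R^4$ into a real algebraic set $Y$ that extends to an analytic map $\R^4\to Y$, but to no Nash map $\R^4\to Y$. On Nash surfaces this cannot happen.
\end{abstract}
\maketitle

\section{Introduction}\label{s1}

Let $M$ be a connected \emph{Nash manifold}, that is, a connected semialgebraic analytic submanifold of some $\R^m$. A map is \emph{Nash} if it is analytic and semialgebraic. Write $\an(M)$ and $\Nn(M)$ for the rings of analytic and Nash functions on $M$. Their fields of fractions $\Mm(M)$ and $\Mm^\bullet(M)$ consist of the \emph{meromorphic} and the \emph{Nash meromorphic} functions.

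A \emph{Nash system} on $M$ is a Nash map $F:\Omega\to\R^q$, where $\Omega\subset M\times\R^p$ is open and semialgebraic. A \emph{solution} of $F$ is a map $f:M\to\R^p$ whose graph lies in the zero set $\ZZ(F)$. An analytic solution is \emph{approximable} if it is a limit of Nash solutions, uniformly on compact sets with all derivatives. (The strong Whitney topology is of no use here, as the exponential function shows.) We say that $M$ has the \emph{approximation property} if all analytic solutions of all Nash systems on $M$ are approximable.

\begin{prob}\label{p1}
Which Nash manifolds have the approximation property?
\end{prob}

The local model for this question is Artin's theorem \cite{ar}. The fundamental global result is the following one, whose proof rests on general N\'eron desingularization.

\begin{thm}[Coste, Ruiz, Shiota, \cite{crs1}]\label{crs}
Compact Nash manifolds have the approximation property.
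\end{thm}

Theorem \ref{crs} solved the classical global problems on Nash functions for compact manifolds: separation, factorization, global equations and extension. Coste and Shiota \cite{cs} later removed compactness from these four consequences; see \cite{crs3} for the history. More recently, Fernando and Ghiloni \cite{fg} proved that the analytic and the Nash extension properties of a Nash set are both equivalent to its coherence. In all these results the two categories behave alike, with or without compactness. To our knowledge, however, the approximation theorem itself has been neither proved nor disproved for non-compact manifolds. Our main result answers Problem \ref{p1} completely.

\begin{thm}\label{main}
For a connected Nash manifold $M$ the following are equivalent:
\begin{itemize}
\item[(i)] $M$ is compact or $\dim(M)\leq2$.
\item[(ii)] $M$ has the approximation property.
\item[(iii)] Each Nash system on $M$ with an analytic solution has a Nash solution.
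\item[(iv)] Each finite system of polynomial equations with coefficients in $\Nn(M)$ that has a solution in $\Mm(M)$ has a solution in $\Mm^\bullet(M)$.
\end{itemize}
\end{thm}

The proof has two halves. Denote by $F_y$ the Jacobian matrix of $F(x,y)$ with respect to $y\in\R^p$. A point $(a,b)\in\ZZ(F)$ is \emph{regular} if there is a tuple $F'$ of $c\geq0$ components of $F$ that generates the same ideal of analytic germs at $(a,b)$ as $F$, and such that $F'_y(a,b)$ has rank $c$. Let $\Reg(F)$ be the set of regular points. The \emph{singular set} of a solution $f$ is
$$
\Sing(f):=\{x\in M:\ (x,f(x))\notin\Reg(F)\}.
$$
The positive half holds in every dimension.

\begin{thm}\label{pos}
Let $M$ be a connected non-compact Nash manifold and $\rho:M\to[0,\infty)$ a proper Nash function. Let $f$ be an analytic solution of a Nash system on $M$. If $\Sing(f)\cap\{\rho=R\}=\varnothing$ for an unbounded set of values $R>0$, then $f$ is approximable.
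\end{thm}

When $\dim(M)\leq2$, we will enlarge any given system so that the singular set becomes discrete. The negative half concerns the following system $E(x,y)=0$, made of a circle and two Pell equations. Here $x=(x_1,x_2,x_3)\in\R^3$ and the twelve unknowns are $y=(u_i,r_i,a_i,b_i,c_i,d_i)_{i=1,2}$:
\begin{equation}\label{E}
\begin{cases}
u_1^2+u_2^2=1,\\
(x_1^2+a_i^2+b_i^2+c_i^2+d_i^2)^2-\big((3u_i^2-1-x_2^2)^4+x_3^4\big)r_i^2=1\qquad(i=1,2).
\end{cases}
\end{equation}

\begin{thm}\label{neg}
{\em(i)} System \eqref{E} has a solution $w/w_0$, where $w\in\an(\R^3)^{12}$, $w_0\in\an(\R^3)$ and $w_0(0)=1$.

{\em(ii)} For each $R>0$ it has no Nash meromorphic solution on $B_R:=(R,\infty)\times(-3,3)^2$.
\end{thm}

The idea is as follows. Put $g_i:=3u_i^2-1-x_2^2$. Along the curve $\{g_i=x_3=0\}$ the $i$th Pell equation asks for a rational function of the slope $t=g_i/x_3$ that approximates $\sqrt{1+t^4}$, with a relative error that tends to $0$ as $x_1\to\infty$. The degrees of these functions must be unbounded, which is impossible along a single branch of the curve. A Nash meromorphic choice of $(u_1,u_2)$ always creates a branch going to infinity. The choice $(\cos x_1,\sin x_1)$ creates instead an infinite chain of ovals, and each oval can have its own degree.

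Theorem \ref{main} leads to a non-linear version of the extension problem studied in \cite{fg}. A \emph{Nash subset} $X\subset M$ is the zero set of a Nash function on $M$, and by a \emph{Nash map} on $X$ we mean the restriction of a Nash map $M\to\R^p$.

\begin{prob}\label{p2}
Let $X\subset M$ and $Y\subset\R^p$ be Nash subsets. If a Nash map $X\to Y$ extends to an analytic map $M\to Y$, does it extend to a Nash map $M\to Y$?
\end{prob}

\begin{thm}\label{ext}
{\em(i)} If $\dim(M)\leq2$, the answer is affirmative, and each analytic extension is a limit of Nash extensions.

{\em(ii)} Let $X:=(\R^3\times\{0\})\cup\{(0,0,0,1)\}\subset\R^4$. There are a real algebraic set $Y\subset\R^{16}$ and a map $X\to Y$, restriction of a linear map, that has an analytic extension $\R^4\to Y$ but no Nash extension $\R^4\to Y$.
\end{thm}

The set $X$ in (ii) is non-singular, hence coherent, so the obstruction is different from the one found in \cite{fg}. We do not decide Problem \ref{p2} in dimension $3$.

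\subsection{Related results and sources of the methods}
Lempert \cite{le} proved a complex counterpart of Theorem \ref{crs}, see also \cite{bp}. There the approximating maps are defined only near a compact set. A variant of Theorem \ref{crs} compatible with changes of variables appears in \cite{fqs}. The Efroymson--Shiota approximation theorem \cite{sh} and its versions for singular targets \cite{bfr,cf} need no compactness, but they start from maps that are already semialgebraic.

Several of our arguments adapt known ideas. Lemma \ref{delta} is modelled on the Jacobian ideals of Elkik \cite{el}, and Theorem \ref{infty} is a semialgebraic variant of the microfibration arguments of Gromov \cite{gr}. Theorem \ref{smooth} combines the rescaling in Tougeron's implicit function theorem \cite{to} with a device used in \cite[\S6]{fg}: a global Nash function can be prescribed modulo a sum of squares whose real zero set is small. Pell equations and curves of genus one are the tools of Denef's work on Diophantine problems over function fields \cite{de}. Finally, the obstruction in Theorem \ref{neg}(ii) is related to the failure of the Stone--Weierstrass theorem over non-archimedean real closed fields \cite[\S8.8]{bcr}.

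\subsection*{Structure of the article}
Section \ref{s2} lists the results that we quote and studies regular points. In Section \ref{s3} we extend solutions to infinity as continuous semialgebraic maps, and then make them Nash. Section \ref{s4} reduces the singular set to a discrete one in dimension at most $2$. Theorem \ref{neg} is proved in Section \ref{s5}, which uses only \S\ref{known}. Section \ref{s6} contains the proofs of Theorems \ref{main}, \ref{pos} and \ref{ext}.

\section{Nash functions and Nash systems}\label{s2}

\subsection{Known results}\label{known}
We use freely the basic semialgebraic geometry in \cite{bcr}, including triangulation, Hardt's triviality, Tietze's extension theorem and transfer between real closed fields. Let $M\subset\R^m$ be a connected Nash manifold and let $\Nn_M\subset\an_M$ be its sheaves of Nash and analytic germs.

\begin{itemize}
\item[(N1)] The ring $\Nn(M)$ is a regular noetherian domain of dimension $\dim(M)$, algebraic over the polynomial functions. Its maximal ideals are the ideals $\mathfrak m_a$ of the points $a\in M$, and $\Nn(M)_{\mathfrak m_a}\to\an_{M,a}$ is faithfully flat \cite[Ch.8]{bcr}.

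\item[(N2)] A sheaf of ideals $\mathcal I\subset\Nn_M$ is \emph{finite} if it is generated by finitely many Nash functions on each member of a finite open semialgebraic covering of $M$. Such a sheaf is generated by finitely many elements of $\Nn(M)$, and $\Nn(M)\to H^0(M,\Nn_M/\mathcal I)$ is onto \cite{crs2,cs}.

\item[(N3)] Let $w$ be a semialgebraic $\mathcal C^k$ function on $M$, where $0\leq k<\infty$, and let $\veps>0$ be a continuous semialgebraic function. There are Nash functions $w'$ with $|w'-w|<\veps$ that are arbitrarily $\mathcal C^k$-close to $w$ on a given compact set \cite[Thm.II.4.1]{sh}.

\item[(N4)] Each section of $\Nn_M$ over a semialgebraic subset of $M$ is represented by a Nash function on an open semialgebraic neighborhood of that subset \cite[Thm.1.3]{fgr}.

\item[(N5)] Let $F$ be a Nash map on $M$. There are an algebraic set $V\subset\R^{m+s}$, a connected component $V_0$ of $V$ and a polynomial map $Q$ such that the projection $\pi:V_0\to M$ is a Nash diffeomorphism and $F\circ\pi=Q|_{V_0}$. This is the Artin--Mazur theorem \cite[Thm.8.4.4]{bcr}, applied after replacing $M$ by the closed graph of a Nash function \cite[Lem.6]{mo}.
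\end{itemize}

We also use Cartan's Theorem B on real analytic manifolds \cite{ca}. Applied to logarithms, it gives the following.
\begin{itemize}
\item[(B)] Let $h_\alpha$ be analytic functions on the members of an open covering of $M$ that differ on the overlaps by positive analytic factors. Then some $h\in\an(M)$ differs from each $h_\alpha$ by a positive analytic factor.
\end{itemize}

\subsection{Reduction to polynomial systems}
A system on $M\subset\R^m$ is \emph{polynomial} if it is the restriction to $M\times\R^p$ of a polynomial map.

\begin{lem}\label{poly}
Let $f$ be an analytic solution of a Nash system $F$ on $M$. There is a polynomial system on $M$ with an analytic solution $(f,f')$ whose approximability implies that of $f$.
\end{lem}
\begin{proof}
We may assume that the domain $\Omega$ of $F$ is connected. Apply (N5) to $\Omega$ and $F$, and take the system formed by $Q$ and the equations of $V$. Lifting the graph of $f$ to $V_0$ gives an analytic solution $(f,f')$. If a Nash solution $(g,g')$ is close enough to it at one point, its graph meets $V_0$. Being connected, this graph lies in $V_0$, so $g$ solves $F$.
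\end{proof}

In particular Theorem \ref{crs}, which is usually stated for $\Omega=M\times\R^p$, holds for every $\Omega$.

\subsection{Regular points}\label{regular}
Until the end of Section \ref{s3} we fix a Nash system $F:\Omega\to\R^q$ on $M$ and write $W:=\Reg(F)$.

\begin{lem}\label{delta}
There are $\delta\in\Nn(\Omega)$ and a $p\times q$ matrix $G$ over $\Nn(\Omega)$ such that $W=\ZZ(F)\setminus\ZZ(\delta)$ and $F_yGF_y=\delta F_y$ on $\ZZ(F)$.
\end{lem}
\begin{proof}
We may assume that $\Omega$ is connected. Let $(a,b)\in W$ and let $F'=SF$ be as in the definition of regular point, with $S$ a constant matrix. By (N1) we have $uF=BF'$ for a matrix $B$ over $\Nn(\Omega)$ and some $u\in\Nn(\Omega)$ with $u(a,b)\neq0$. Choose a $c\times c$ minor $\mu$ of $F'_y$ that does not vanish at $(a,b)$, with $\mu=1$ if $c=0$. Cramer's rule gives a matrix $A$ over $\Nn(\Omega)$ with $F'_yA=\mu I$. On $\ZZ(F)$ we have $uF_y=BF'_y$, hence
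$$
F_y(uAS)F_y=BF'_yAF'_y=u\mu F_y.
$$
Moreover, all points of $\ZZ(F)\setminus\ZZ(u\mu)$ are regular. As $(a,b)$ varies, the functions $u\mu$ generate an ideal, and finitely many of them $\delta_1,\ldots,\delta_s$ suffice to generate it. Let $G_1,\ldots,G_s$ be the corresponding matrices $uAS$. Take $\delta:=\sum_j\delta_j^2$ and $G:=\sum_j\delta_jG_j$.
\end{proof}

Thus $W$ is semialgebraic and $\Sing(f)=\{x:\delta(x,f(x))=0\}$ for each solution $f$. For $(x,y)\in\Omega$ and $v\in\R^p$ define
$$
\Pi:=\delta I-GF_y,\qquad\Phi(x,v,y):=G(x,y)F(x,y)+\Pi(x,y)(y-v).
$$
At each $(a,b)\in\ZZ(F)$ we have
\begin{equation}\label{phi}
\Phi(a,b,b)=0,\qquad\Phi_y(a,b,b)=\delta(a,b)I.
\end{equation}

\begin{lem}\label{retr}
There are an open semialgebraic neighborhood $\Theta\subset M\times\R^p$ of $W$ and a Nash map $r:\Theta\to\R^p$ such that $(x,r(x,v))\in W$ and $\Phi(x,v,r(x,v))=0$ on $\Theta$, and $r(x,v)=v$ on $W$.
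\end{lem}
\begin{proof}
Let $(a,b)\in W$. By \eqref{phi} there is a unique Nash germ $r$ at $(a,b)$ with $r(a,b)=b$ and $\Phi(x,v,r(x,v))=0$. Uniqueness gives $r(x,v)=v$ at the nearby points of $W$, so these germs form a section over $W$. By (N4) it remains to check that $F(x,r(x,v))=0$ as a germ at $(a,b)$.

Take $F'$ and $c$ as before, and a linear map $L:\R^p\to\R^{p-c}$ that is injective on $\ker F'_y(a,b)$. At the points of $W$ near $(a,b)$ we have $\ker F_y=\ker F'_y$. At such points $\Pi$ has its image in this kernel and acts on it as multiplication by $\delta$. Hence the system
$$
F'(x,y)=0,\qquad L\Pi(x,y)(y-v)=0
$$
has invertible Jacobian with respect to $y$ at $(x,v,y)=(a,b,b)$. Let $y(x,v)$ be its solution germ. Then $(x,y(x,v))\in W$, and $L$ is still injective on $\ker F_y$ at this point. It follows that $\Pi(x,y)(y-v)=0$, so $\Phi(x,v,y(x,v))=0$. By uniqueness $y(x,v)=r(x,v)$.
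\end{proof}

\section{Continuous semialgebraic solutions}\label{s3}

\subsection{Extension to infinity}
A map $f:S\to\R^p$ on a subset $S\subset M$ is a \emph{regular solution on $S$} if its graph lies in $W$. The point of the next result is that $R_0$ does not depend on the solution.

\begin{thm}\label{infty}
Let $\rho:M\to[0,\infty)$ be a proper Nash function. There is $R_0$ such that, for each $R\geq R_0$, every continuous semialgebraic regular solution on $\{\rho=R\}$ extends to a continuous semialgebraic regular solution on $\{\rho\geq R\}$.
\end{thm}
\begin{proof}
\step{1}{Trivializations.}
By Hardt's theorem there is a finite semialgebraic partition $\{M_j\}$ of $M$ such that $W\to M$ is semialgebraically trivial over each $M_j$. For $x,x'\in M_j$ the trivialization gives a map $T_{x,x'}:W_x\to W_{x'}$ between the fibers. The value $T_{x,x'}(b)$ is continuous and semialgebraic in $(x,x',b)$, and $T_{x,x}$ is the identity.

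By Hardt's theorem again, $\rho$ is trivial over some $[R_0,\infty)$, compatibly with the sets $M_j$. Fix $R\geq R_0$ and put $N:=\{\rho=R\}$. We identify $\{\rho\geq R\}$ with $N\times[0,\infty)$, in such a way that $N$ becomes $N\times\{0\}$ and the trace of $M_j$ becomes $(M_j\cap N)\times[0,\infty)$. Triangulate the compact set $N$ compatibly with the sets $M_j\cap N$.

\step{2}{Induction over the simplices.}
Let $S$ be an open simplex. Suppose that the solution $f$ is already defined on $A:=(\overline S\times\{0\})\cup(\partial S\times[0,\infty))$. We must extend it to $P:=\overline S\times[0,\infty)$. If $S=\{\xi\}$ is a vertex, put $f(\xi,t):=T_{(\xi,0),(\xi,t)}(f(\xi,0))$.

Otherwise, extend $f|_A$ to a continuous semialgebraic map $P\to\R^p$ and apply the map $r$ of Lemma \ref{retr}. This gives a continuous semialgebraic regular solution $f_1$ that extends $f|_A$ to an open semialgebraic neighborhood $U$ of $A$ in $P$. The function
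$$
\kappa(\xi,t):=\min\{1,\dist(\{\xi\}\times[0,t],P\setminus U)\}
$$
is continuous, semialgebraic and non-increasing in $t$. It is positive exactly when $\{\xi\}\times[0,t]\subset U$. For $\xi\in S$ the function $\kappa(\xi,t)-t\dist(\xi,\partial S)$ is strictly decreasing in $t$ and has a unique zero $\tau(\xi)>0$. The function $\tau$ is continuous and semialgebraic, and $\{\xi\}\times[0,\tau(\xi)]\subset U$. As $\kappa>0$ on $\partial S\times[0,\infty)$, we have $\tau(\xi)\to\infty$ when $\xi\to\partial S$. For $\xi\in S$ define
$$
f(\xi,t):=\begin{cases}
f_1(\xi,t)&\text{if }t\leq\tau(\xi),\\
T_{(\xi,\tau(\xi)),(\xi,t)}\big(f_1(\xi,\tau(\xi))\big)&\text{if }t\geq\tau(\xi).
\end{cases}
$$
This is a semialgebraic regular solution, and it is continuous on $S\times[0,\infty)$. Near each point of $\partial S\times[0,\infty)$ it coincides with $f_1$, so it is continuous on $P$.
\end{proof}

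\subsection{From continuous solutions to Nash solutions}

\begin{thm}\label{smooth}
Let $f:M\to\R^p$ be a continuous semialgebraic solution of $F$. Suppose that $Z:=\Sing(f)$ is nowhere dense and that $f$ is Nash on an open semialgebraic neighborhood $U$ of $Z$. Given a compact set $K\subset U$ and $k\geq0$, there are Nash solutions on $M$ arbitrarily $\mathcal C^k$-close to $f$ on $K$.
\end{thm}
\begin{proof}
We place $f$ in a family of solutions whose parameter is subject to no equation, and then approximate the parameter.

\step{1}{The parameter.}
Put $d(x):=\delta(x,f(x))$, which is Nash on $U$ and has zero set $Z$. The sheaf of ideals generated by $d^2$ on $U$ and by $1$ on $M\setminus Z$ is finite. Using (N2), let $e\in\Nn(M)$ be the sum of the squares of finitely many generators. Then $\ZZ(e)=Z$ and $e=d^2e'$ on $U$ with $e'\in\Nn(U)$.

Each component of $f$ defines a global section of $\Nn_M/e\Nn_M$. By (N2) there is $h\in\Nn(M)^p$ such that $f=h+ew_0$, where $w_0$ is continuous and semialgebraic on $M$ and Nash on $U$. Let $\Gamma\subset M\times\R^p$ be the graph of $w_0$.

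\step{2}{There is a Nash map $\lambda$ on an open semialgebraic neighborhood $\Lambda$ of $\Gamma$ such that}
\begin{equation}\label{lambda}
F(x,\lambda(x,w))=0\ \text{ on }\Lambda,\qquad\lambda(x,w_0(x))=f(x)\ \text{ on }M.
\end{equation}
At the points of $\Gamma$ over $M\setminus Z$ we take the germs of $r(x,h(x)+e(x)w)$, which satisfy \eqref{lambda}.

Now let $a\in U$. By \eqref{phi} there are Nash germs $Q_{ij}$ at $(a,0)$ such that, for $\alpha,\beta\in\R^p$,
$$
\Phi(x,f+\alpha,f+\beta)=d\beta+\sum_{i,j}\beta_i\beta_jQ_{ij}(x,\beta)-\Pi(x,f+\beta)\alpha.
$$
Substitute $\alpha=d^2e'(w-w_0)$, so that $f+\alpha=h+ew$, and $\beta=d\eta$ for a new variable $\eta\in\R^p$. The right-hand side becomes $d^2$ times
\begin{equation}\label{eta}
\eta+\sum_{i,j}\eta_i\eta_jQ_{ij}(x,d\eta)-e'\Pi(x,f+d\eta)(w-w_0).
\end{equation}
For $w=w_0(x)$ and $\eta=0$ this expression vanishes, and its Jacobian with respect to $\eta$ is the identity. So there is a unique Nash germ $\eta(x,w)$ at $(a,w_0(a))$ that vanishes on $\Gamma$ and annihilates \eqref{eta}. The germ $\lambda:=f+d\eta$ satisfies $\Phi(x,h+ew,\lambda)=0$ and equals $f$ on $\Gamma$.

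At each nearby point of $\Gamma$ over $U\setminus Z$, the uniqueness in the implicit function theorem for $\Phi$ gives $\lambda=r(x,h+ew)$ as germs. These points are dense in $\Gamma$ near $(a,w_0(a))$. By the identity principle, $F(x,\lambda)=0$ and all the germs we have constructed form a section over $\Gamma$. Now (N4) provides $\Lambda$.

\step{3}{Approximation of the parameter.}
Choose a continuous semialgebraic function $\veps>0$ on $M$ such that $|w-w_0(x)|<\veps(x)$ implies $(x,w)\in\Lambda$. By (N3) there is a Nash map $w_1$ with $|w_1-w_0|<\veps/2$. Let $\theta:M\to[0,1]$ be a semialgebraic $\mathcal C^k$ function with compact support in $U$ that equals $1$ near $K$. The map $w_2:=\theta w_0+(1-\theta)w_1$ is semialgebraic and $\mathcal C^k$, equals $w_0$ near $K$ and satisfies $|w_2-w_0|<\veps/2$. By (N3) there is a Nash map $w_3$ with $|w_3-w_2|<\veps/2$, as $\mathcal C^k$-close to $w_0$ on $K$ as we wish. By \eqref{lambda}, the map $x\mapsto\lambda(x,w_3(x))$ is the desired Nash solution.
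\end{proof}

\section{Discrete singular sets in dimension at most two}\label{s4}

\begin{thm}\label{disc}
Let $M\subset\R^m$ be a Nash manifold of dimension at most $2$ that is a connected component of an algebraic set. Let $f$ be an analytic solution of a polynomial system $F(x,y)$ on $M$. There are a polynomial system $F^*(x,y,u)$ that includes the equations $F$ and an analytic solution $f^*=(f,v)$ of $F^*$ such that $\Sing(f^*)$ is discrete.
\end{thm}
\begin{proof}
\step{1}{Removal of the divisorial part.}
Let $C\subset\an(M)$ be the $\R$-algebra generated by the coordinates $x_1,\ldots,x_m$ and the components of $f$. It is a domain. By Hironaka's theorem \cite{hi} there is a non-zero ideal $I\subset C$ whose blowing-up is a regular scheme. Let $g_1,\ldots,g_k$ be non-zero generators of $I^2$. The ideals $I$ and $I^2$ have the same blowing-up, so the rings $C_i:=C[g_1/g_i,\ldots,g_k/g_i]$ are regular.

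For $a\in M$ let $h_a$ be a greatest common divisor of the non-zero ideal $I\an_{M,a}$ in the factorial ring $\an_{M,a}$. The ideal $h_a^{-1}I\an_{M,a}$ lies in no prime of height one. As $\dim(M)\leq2$, it contains a power of the maximal ideal. Hence $a$ has a neighborhood $U_a$ on which $h_a$ divides $I$, and such that $I\an_{M,b}=h_a\an_{M,b}$ for all $b\in U_a\setminus\{a\}$. In particular, $h_a$ is a greatest common divisor at every point of $U_a$. The squares $h_a^2$ therefore differ on overlaps by positive analytic factors. Let $h\in\an(M)$ be the function that (B) associates to these squares. The functions $v_i:=g_i/h$ are analytic on $M$, and their common zero set $Z$ is discrete.

\step{2}{The new system.}
Consider the Rees algebra $C^*:=C[g_1t,\ldots,g_kt]\subset C[t]$ and the surjection
$$
\R[x,y,u]\to C^*,\qquad x\mapsto x,\quad y\mapsto f,\quad u_i\mapsto g_it.
$$
Let $F^*$ be a finite system of generators of its kernel that includes the components of $F$. The substitution $t=1/h$ shows that $f^*:=(f,v_1,\ldots,v_k)$ solves $F^*$.

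Let $a\in M\setminus Z$, put $P:=(a,f^*(a))$ and choose $i$ with $v_i(a)\neq0$. The ring
$$
C^*[(g_it)^{-1}]=C_i[g_it,(g_it)^{-1}]
$$
is a ring of Laurent polynomials over $C_i$, so it is regular. Thus $F^*$ generates at $P$ the ideal of a germ $V$ of analytic submanifold of $\R^{m+p+k}$. The ideal $(F^*)$ contains all polynomials in $x$ that vanish on $M$. Since $M$ is open in an algebraic set, $V\subset M\times\R^{p+k}$.

Let $c$ be the codimension of $V$ in $M\times\R^{p+k}$. Some $c$ components of $F^*$ have independent differentials on this manifold at $P$, and they generate the ideal of $V$ in it. The projection $V\to M$ has the analytic section $x\mapsto(x,f^*(x))$, so it is a submersion at $P$. This means that the Jacobian of these $c$ components with respect to $(y,u)$ has rank $c$. Hence $P\in\Reg(F^*)$, and $\Sing(f^*)\subset Z$.
\end{proof}

\section{A system without Nash meromorphic solutions}\label{s5}

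This section is devoted to Theorem \ref{neg}.

\subsection{Construction of a meromorphic solution}
Take $u_1:=\cos x_1$ and $u_2:=\sin x_1$. The two Pell equations are now independent, so we fix $i$ and put
$$
g:=3u_i^2-1-x_2^2,\qquad\Delta:=g^2+x_3^2,\qquad C:=\ZZ(\Delta)\subset\R^3.
$$
Let $I_k$ ($k\in\mathbb Z$) be the open intervals between consecutive zeros of $u_i$. The bounded open sets $U_k:=I_k\times(-2,2)^2$ are pairwise disjoint, form a locally finite family and cover $C$. Each $C_k:=C\cap U_k$ is compact.

Let $\mathcal A$ be the ring of quotients $P/D$ with $P,D\in\an(\R^3)$ and $\ZZ(D)\subset C$. Call a continuous function $\tilde h$ on $\R^3\setminus C$ \emph{admissible} if for each $k$ there is $m_k\geq0$ such that $\Delta^{m_k}\tilde h$ extends analytically to a neighborhood of $C_k$. The exponents $m_k$ may be unbounded.

\begin{lem}\label{ml}
Let $\tilde h$ be admissible and let $\kappa>0$ be continuous on $\R^3$. There is $h\in\mathcal A$ such that $h^2-\tilde h^2$ extends to a continuous function on $\R^3$ that is analytic near $C$ and has absolute value less than $\kappa$.
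\end{lem}
\begin{proof}
By (B) there is $D\in\an(\R^3)$, positive off $C$, that equals $\Delta^{m_k}$ times a unit on each $U_k$. Then $D\tilde h$ extends continuously to $\R^3$ and is analytic near $C$. It defines a global section of $\an_{\R^3}/D^2\an_{\R^3}$, which by Theorem B is represented by some $P\in\an(\R^3)$. So $D\tilde h=P+D^2\tilde w$, where $\tilde w$ is continuous on $\R^3$ and analytic near $C$. For $w\in\an(\R^3)$ the function $h:=(P+D^2w)/D$ satisfies
$$
h^2-\tilde h^2=(w-\tilde w)\big(2D\tilde h+D^2(w-\tilde w)\big).
$$
By Whitney's approximation theorem \cite{wh} we can make $|w-\tilde w|$ smaller than any prescribed positive continuous function. This proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem {\em\ref{neg}(i)}]
Define
$$
\veps:=\frac1{1+x_1^2},\qquad\sigma:=\frac{g^2}{\Delta},\qquad\nu:=\frac{g^4+x_3^4}{\Delta^2}=\sigma^2+(1-\sigma)^2.
$$
Off $C$ we have $0\leq\sigma\leq1$ and $2\nu=1+(2\sigma-1)^2\geq1$.

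\step{1}{Approximation of $\sqrt\nu$ near each oval.}
Choose constants $0<\veps_k<\min\{\frac12,\inf_{U_k}\veps\}$. By Weierstrass' theorem there is a polynomial $p_k(s)$, positive on $[0,1]$, such that
$$
\psi_k(s):=s^2+(1-s)^2-p_k(s)^2\in[\veps_k/2,\veps_k]\quad\text{for }s\in[0,1].
$$
If a polynomial $\chi$ of degree at most $2l$ is non-negative on $[0,1]$, then $\Delta^{2l}\chi(\sigma)$ is a non-negative binary form evaluated at $(g,x_3)$. Such a form is a sum of two squares. Hence there are $\alpha_{1k},\ldots,\alpha_{4k}\in\an(\R^3)[1/\Delta]$ with
$$
\psi_k(\sigma)-\veps_k/2=\alpha_{1k}^2+\alpha_{2k}^2,\qquad\veps_k-\psi_k(\sigma)=\alpha_{3k}^2+\alpha_{4k}^2.
$$

\step{2}{Patching.}
Let $\theta_k:\R^3\to[0,1]$ be continuous, with compact support in $U_k$ and equal to $1$ near $C_k$. Put $\theta:=\sum_k\theta_k$ and
$$
\tilde p:=\Big(\nu-\sum_k\theta_k\psi_k(\sigma)-(1-\theta)\frac\veps4\Big)^{1/2},\qquad\tilde\alpha_j:=\sum_k\sqrt{\theta_k}\,\alpha_{jk}.
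$$
The radicand is positive, and $\tilde p=p_k(\sigma)$ near $C_k$. So these five functions are admissible. They satisfy
\begin{align*}
\nu-\tilde p^2-\tilde\alpha_1^2-\tilde\alpha_2^2&=\sum_k\theta_k\frac{\veps_k}2+(1-\theta)\frac\veps4=:e_1,\\
\veps-\nu+\tilde p^2-\tilde\alpha_3^2-\tilde\alpha_4^2&=\sum_k\theta_k(\veps-\veps_k)+(1-\theta)\frac{3\veps}4=:e_2.
\end{align*}
The functions $e_1,e_2$ are positive and continuous on $\R^3$, and analytic near $C$. Apply Lemma \ref{ml} to the five admissible functions with $\kappa:=\frac13\min\{e_1,e_2\}$. We obtain $p,\alpha_1,\ldots,\alpha_4\in\mathcal A$ such that
$$
\nu-p^2-\alpha_1^2-\alpha_2^2\qquad\text{and}\qquad\veps-\nu+p^2-\alpha_3^2-\alpha_4^2
$$
extend to positive functions on $\R^3$ that are analytic both near $C$ and off $C$. They are therefore squares in $\an(\R^3)$. Put $\psi:=\nu-p^2$. Then $\psi$ and $\veps-\psi$ are sums of three squares in $\mathcal A$. Also $\psi>0$ off $C$, so $\psi$ is a unit of $\mathcal A$.

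\step{3}{The Pell equation.}
The elements $T:=(\nu+p^2)/\psi$ and $r_i:=2p/(\Delta\psi)$ of $\mathcal A$ satisfy $T^2-(g^4+x_3^4)r_i^2=1$ and
$$
T-x_1^2=\frac{2\nu-(1+x_1^2)\psi}{\psi}=\frac{\big((2\sigma-1)^2+(1+x_1^2)(\veps-\psi)\big)\,\psi}{\psi^2}.
$$
As $1+x_1^2$ is a square in $\an(\R^3)$, both factors of the last numerator are sums of four squares. By Euler's identity, $T-x_1^2=a_i^2+b_i^2+c_i^2+d_i^2$ in $\mathcal A$.

Doing this for $i=1,2$ solves \eqref{E}. The origin belongs to neither of the two sets $C$, so we can choose a common denominator $w_0$ with $w_0(0)=1$.
\end{proof}

\subsection{The obstruction}
We need two theorems on residue fields of valuations.
\begin{itemize}
\item[(V1)] (Abhyankar \cite[Prop.3]{ab}.) Let $A$ be a regular local ring of dimension $2$ with residue field $k$. Let $V$ be a valuation ring of its field of fractions that dominates $A$, and whose residue field $L$ has transcendence degree $1$ over $k$. Then $L=k'(\tau)$, with $k'$ finite over $k$ and $\tau$ transcendental.
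\item[(V2)] (Ohm \cite{oh}.) Let $V$ be a valuation ring of a rational function field $k'(\tau)$. If its residue field is not algebraic over the residue field $k_0$ of $V\cap k'$, then it is a rational function field in one variable over a finite extension of $k_0$.
\end{itemize}

\begin{proof}[Proof of Theorem {\em\ref{neg}(ii)}]
Write $A:=\Nn(B_R)$ and $\mathcal K:=\Mm^\bullet(B_R)$. Suppose that \eqref{E} has a solution in $\mathcal K$.

Let $K_0:=\R$. For $j=1,2,3$ let $K_j$ be the real closure of $K_{j-1}(t_j)$, where $t_j$ is positive and infinitesimal over $K_{j-1}$. The convex hull $V_j$ of $K_{j-1}$ in $K_j$ is a valuation ring. Its residue field is $K_{j-1}$, and the residue map preserves non-strict inequalities.

\step{1}{An embedding of $\mathcal K$ in $K_3$.}
Put $\xi_1:=1/t_2$ and $\xi_3:=t_3$, and let $K'\subset K_3$ be the real closure of $\R(\xi_1,\xi_3)$. Note that $t_1\notin K'$. Write $u_j=h_j/d$ with $h_1,h_2,d\in A$ and $d\neq0$.

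Fix real values of $x_1,x_3$ such that $d(x_1,\cdot,x_3)$ is not identically zero. The functions $u_j(x_1,\cdot,x_3)$ are then meromorphic and bounded by $1$, so they extend continuously to $(-3,3)$. By transfer, the same statement holds over $K'$. It applies to $(\xi_1,\xi_3)$, because $d$ divides a non-zero polynomial by (N1), and $\xi_1,\xi_3$ are algebraically independent over $\R$. We obtain continuous semialgebraic functions $\hat u_1,\hat u_2$ on $(-3,3)$, defined over $K'$, with $\hat u_1^2+\hat u_2^2=1$.

Choose $i$ with $\hat u_i(0)^2\geq\frac12$, and put $\hat g(s):=3\hat u_i(s)^2-1-s^2$. Then $\hat g(0)\geq\frac12$ and $\hat g(2)\leq-2$. So there is $\xi_2\in K_3$ with $0\leq\xi_2\leq2$ and $\hat g(\xi_2)=t_1\xi_3$. As $t_1\xi_3\notin K'$, also $\xi_2\notin K'$. Thus $\xi_1,\xi_2,\xi_3$ are algebraically independent over $\R$. Since $A$ is a domain algebraic over $\R[x]$, evaluation at $(\xi_1,\xi_2,\xi_3)$ is injective on $A$. We use it to regard $\mathcal K$ as a subfield of $K_3$. With $g:=3u_i^2-1-x_2^2$ we then have
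\begin{equation}\label{point}
x_1=1/t_2,\qquad x_3=t_3,\qquad g=t_1x_3.
\end{equation}

\step{2}{The first residue field.}
Let $V:=V_3\cap\mathcal K$, with maximal ideal $\mathfrak m$ and residue field $L\subset K_2$. Each element of $A$ is bounded on the closed and bounded set $\{\xi_1\}\times[0,2]^2$ by an element of $K_2$. By transfer the bound persists over $K_3$, so $A\subset V$. The prime ideal $\gtp:=A\cap\mathfrak m$ contains $x_3A$. The latter is a prime of height one, and $A/x_3A=\Nn(B')$ for $B':=(R,\infty)\times(-3,3)$.

Suppose $\gtp=x_3A$. Then $A_\gtp$ is a discrete valuation ring dominated by $V$, so $A_\gtp=V$. We have $u_1,u_2\in V$, and $g\in\mathfrak m$ by \eqref{point}. The residues $\bar u_1,\bar u_2$ are therefore Nash meromorphic functions on $B'$ with $\bar u_1^2+\bar u_2^2=1$ and $3\bar u_i^2=1+x_2^2$. This is impossible where $x_2>2$.

Hence $\gtp\supsetneq x_3A$, and the residue field $k\subset L$ of $A_\gtp$ has transcendence degree at most $1$ over $\R$. It contains $1/t_2$, so it is algebraic over $\R(t_2)$ and $\gtp$ is not maximal. By (N1), the ring $A_\gtp$ is regular of dimension $2$. The field $L$ contains $t_1$, the residue of $g/x_3$, and lies in $K_2$. So it has transcendence degree $1$ over $k$. By (V1) we get $L=k'(\tau)$ with $k'$ algebraic over $\R(t_2)$.

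\step{3}{The second residue field.}
Let $L_1\subset K_1$ be the residue field of $V_2\cap L$. It contains $t_1$. The residue field of $V_2\cap k'$ is real and algebraic over that of $V_2\cap\R(t_2)$, so it equals $\R$. As $L_1$ is a real field, (V2) shows that $L_1=\R(\tau')$ for some $\tau'$.

\step{4}{A curve of genus one.}
Put $T:=x_1^2+a_i^2+b_i^2+c_i^2+d_i^2$. In $K_3$ we have $0<T^{-1}\leq t_2^2$. The Pell equation and \eqref{point} give $T^2-1=(1+t_1^4)x_3^4r_i^2$. Hence $r_i\neq0$, and $\omega:=T/(x_3^2r_i)\in\mathcal K$ satisfies
$$
\omega^2(1-T^{-2})=1+t_1^4.
$$
In particular $|\omega|<2$. We can therefore take residues in this equation, first in $L$ and then in $L_1$. The element $T^{-1}$ goes to $0$, and we find $\bar\omega\in L_1$ with $\bar\omega^2=1+t_1^4$. Thus $\R(\tau')$ contains $\R\big(t_1,\sqrt{1+t_1^4}\big)$, a function field of genus one. This contradicts L\"uroth's theorem.
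\end{proof}

\section{Proofs of the main results}\label{s6}

\subsection{Proof of Theorem \ref{pos}}
Fix a compact set $K\subset M$ and $k\geq0$. Let $R_0$ be given by Theorem \ref{infty}. Choose $R\geq R_0$ such that $K\subset U:=\{\rho<R\}$ and $\Sing(f)\cap\{\rho=R\}=\varnothing$, and a regular value $R'>R$ of $\rho$. The set
$$
D:=\{(x,t)\in M\times\R:\ \rho(x)+t^2=R'\}
$$
is a compact Nash manifold. Pull the system and $f$ back to $D$, apply Theorem \ref{crs} on each connected component, and restrict to $\{t>0\}$. This gives Nash solutions $f_0$ on $\{\rho<R'\}$ that are arbitrarily $\mathcal C^k$-close to $f$ on $\{\rho\leq R\}$. In particular, we may assume that $d(x):=\delta(x,f_0(x))$ has no zeros on $\{\rho=R\}$.

By Theorem \ref{infty}, the restriction of $f_0$ to $\{\rho\leq R\}$ extends to a continuous semialgebraic solution $f_1$ on $M$ that is regular on $\{\rho\geq R\}$. So $\Sing(f_1)=U\cap\ZZ(d)$. As $M$ is connected and not compact, each connected component of $U$ has a boundary point in $\{\rho=R\}$. Thus $d$ vanishes identically on none of these components, and $\Sing(f_1)$ is nowhere dense. Theorem \ref{smooth} now gives Nash solutions on $M$ that are arbitrarily $\mathcal C^k$-close to $f_0$ on $K$.\qed

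\subsection{Transfer of the counterexample}
For $n\geq3$ write $B_R^n:=B_R\times(-3,3)^{n-3}$.

\begin{lem}\label{pull}
Let $M$ be a connected Nash manifold of dimension $n\geq3$ and $\phi:M\to\R^3$ a Nash map. Suppose there is a Nash local diffeomorphism $\Psi:B_R^n\to M$ such that $\phi\circ\Psi$ is the projection onto $B_R$. Then the system $E(\phi(x),y)=0$ has a solution in $\Mm(M)$ and none in $\Mm^\bullet(M)$.
\end{lem}
\begin{proof}
The image of $\phi$ contains $B_R$, so $w_0\circ\phi\neq0$ and the solution of Theorem \ref{neg}(i) can be composed with $\phi$. Suppose there is a Nash meromorphic solution, with common denominator $d\neq0$. By the identity principle $d\circ\Psi\neq0$, so $d(\Psi(\cdot,c))\neq0$ for some $c\in(-3,3)^{n-3}$. Composing the solution with $\Psi(\cdot,c):B_R\to M$ contradicts Theorem \ref{neg}(ii).
\end{proof}

\begin{lem}\label{box}
Maps $\phi$ and $\Psi$ as in Lemma {\em\ref{pull}} exist on every connected non-compact Nash manifold of dimension $n\geq3$.
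\end{lem}
\begin{proof}
By (N5) we may assume that $M$ is closed in $\R^m$, and then that $x_1$ is not bounded above on $M$. We enlarge $R$ whenever necessary. There is a Nash curve $\gamma:[R,\infty)\to M$ with $\gamma_1(t)=t$. For $j\geq2$ choose a non-zero polynomial $P_j$ with $P_j(t,\gamma_j(t))=0$, of least degree in the second variable. Its derivative in that variable does not vanish at $(t,\gamma_j(t))$ for $t\geq R$. Hence the differentials of
$$
x_1,\ P_2(x_1,x_2),\ \ldots,\ P_m(x_1,x_m)
$$
at $\gamma(t)$ form a basis of the dual of $\R^m$. The first one does not vanish on $T_{\gamma(t)}M$. After renumbering and enlarging $R$, the map $H:=(x_1,P_2,\ldots,P_n):M\to\R^n$ is therefore a local diffeomorphism at $\gamma(t)$ for all $t\geq R$. It sends $\gamma(t)$ to $(t,0)$.

By (N4) the local inverses define a Nash right inverse $\Psi_0$ of $H$ on an open semialgebraic neighborhood of $[R,\infty)\times\{0\}$. For large $l$ and $R$, this neighborhood contains all points $(t,s_2,\ldots,s_n)$ with $t>R$ and $|s_j|<3t^{-l}$. Take $\phi:=(x_1,x_1^lP_2,x_1^lP_3)$ and $\Psi(t,s):=\Psi_0(t,t^{-l}s)$.
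\end{proof}

\subsection{Proof of Theorem \ref{main}}
All four conditions are invariant under Nash diffeomorphisms. By (N5) we assume that $M$ is a connected component of an algebraic subset of $\R^m$.

(i) $\Longrightarrow$ (ii) By Theorem \ref{crs} we may suppose that $M$ is not compact and $\dim(M)\leq2$. By Lemma \ref{poly} and Theorem \ref{disc} it suffices to approximate a solution whose singular set is discrete. The proper function $\rho(x):=\|x\|^2$ takes only countably many values on that set, so Theorem \ref{pos} applies.

(ii) $\Longrightarrow$ (iii) This is immediate.

(iii) $\Longrightarrow$ (iv) Let $w/w_0$ be a meromorphic solution, normalized so that $w_0(a)=1$ at some $a\in M$. By Theorem B there are $v_j\in\an(M)$ with $w_0=1+\sum_j(x_j-a_j)v_j$. This equation and the homogenizations of the given ones form a Nash system, with the analytic solution $(w_0,w,v)$. Let $(w_0',w',v')$ be a Nash solution. Then $w_0'(a)=1$, and $w'/w_0'$ solves the given system in $\Mm^\bullet(M)$.

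(iv) $\Longrightarrow$ (i) If (i) fails, then (iv) fails by Lemmas \ref{pull} and \ref{box}.\qed

\subsection{An application: extension of Nash maps}

\begin{proof}[Proof of Theorem {\em\ref{ext}}]
(i) Let $\varphi:M\to\R^p$ be a Nash map with $\varphi(X)\subset Y=\ZZ(Q)$, where $Q\in\Nn(\R^p)$. Let $f:M\to Y$ be analytic with $f|_X=\varphi|_X$. By \cite[Prop.2.8(i)]{fgr} the ideal of $X$ in $\an(M)$ is generated by Nash functions $h_1,\ldots,h_s$. So $f=\varphi+\sum_jh_jf_j$ with $f_j\in\an(M)^p$, and $(f_1,\ldots,f_s)$ solves the Nash system
$$
Q\Big(\varphi(x)+\sum_jh_j(x)y_j\Big)=0.
$$
By Theorem \ref{main} it is a limit of Nash solutions $(g_1,\ldots,g_s)$. The maps $\varphi+\sum_jh_jg_j$ are the required extensions.

(ii) Let $Y\subset\R^3\times\R^{13}$ be defined by the equations \eqref{E}, homogenized with respect to $y$ by means of a new variable $y_0$. Let $\mathbf w:=(w_0,w)$ be as in Theorem \ref{neg}(i). The analytic map $(x,t)\mapsto(x,t\,\mathbf w(x))$ sends $\R^4$ into $Y$. On $X$ it coincides with the linear map $(x,t)\mapsto(x,t\,\mathbf w(0))$.

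Suppose that its restriction to $X$ has a Nash extension $(\phi,v_0,v):\R^4\to Y$. As $v_0(0,0,0,1)=1$, the quotient $v/v_0$ is a solution of $E(\phi,y)=0$ in $\Mm^\bullet(\R^4)$.

On the other hand $\phi(x,0)=x$, so $(\phi,t):\R^4\to\R^4$ fixes each point of $\{t=0\}$ and is a local diffeomorphism there. By (N4) it has a Nash right inverse $\Psi_0$ on an open semialgebraic neighborhood of this hyperplane. That neighborhood contains $\{|t|<3\kappa(x)\}$, where $\kappa(x):=c(1+\|x\|^2)^{-l}$ for suitable $c>0$ and $l\in\mathbb N$. The maps $\phi$ and $\Psi(x,s):=\Psi_0(x,s\kappa(x))$ satisfy the hypotheses of Lemma \ref{pull}. So $E(\phi,y)=0$ has no solution in $\Mm^\bullet(\R^4)$, a contradiction.
\end{proof}

\end{document}
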